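\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
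\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Integral Homology of Hyperplane Sections of Tropical Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective tropical variety that is a limit of smooth complex projective varieties, and let $Y$ be a generic tropical hyperplane section of $X$. Adiprasito and Bj\"orner asked for the range of degrees in which the map $\HH_{p,q}(Y) \to \HH_{p,q}(X)$ on integral tropical homology is bijective or surjective. We prove that for $p \geq 1$ there is no such range. In each dimension $n \geq 2$ we construct one limit $X$ for which surjectivity fails in every bidegree with $1 \leq p \leq n$ and $0 \leq q \leq n$, and injectivity fails in every bidegree with $p \geq 1$ and $p+q \leq n-1$. The failure can be placed at any prime. We also prove that, for every smooth tropical limit, the classical Lefschetz range holds after localizing at a prime $\ell$, provided that $\ell$ divides no intersection multiplicity of the section and that a primitive $\ell$th root of unity has degree greater than $n$ over the coefficient field.
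\end{abstract}

\maketitle

\section{Introduction and Statements of Main Results}

Let $X \subset \T\bP^N$ be a smooth tropical variety of dimension $n$ that is the tropical limit of a family of smooth complex projective varieties, let $H \subset \T\bP^N$ be a generic tropical hyperplane, and let $Y = X \cap H$. The subject of this paper is the \emph{section map}
\[
	i_{p,q}: \HH_{p,q}(Y) \to \HH_{p,q}(X)
\]
between the integral tropical homology groups of Itenberg, Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ}. By their theorem, the ranks of the groups $\HH_{p,q}(X)$ are the Hodge numbers of a general member of the family. Each member satisfies the Lefschetz hyperplane theorem with integer coefficients. One might therefore expect $i_{p,q}$ to be bijective for $p+q \leq n-2$ and surjective for $p+q = n-1$.

Theorem \ref{norange} shows that this expectation fails in every bidegree with $p \geq 1$, however large $n$ is. Theorem \ref{goodprimes} shows that it is correct away from an explicit set of primes.

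The following elementary example displays the lattice defect that is responsible for the failure.

\begin{example}
\label{planeexample}
Let $m \geq 2$, and let $Y \subset \R^2$ be the corner locus of
\[
	\max(0,\ u_1 + mu_2,\ -u_1 + mu_2).
\]
The tangent lattices of its three rays are generated by $(m,-1)$, $(m,1)$, and $(0,1)$. Their sum, which is the coefficient group $F_1$ at the vertex of $Y$, is $m\Z \oplus \Z$. Thus the form $du_1$, taken modulo $m$, is nonzero on $\R^2$ and restricts to zero on $Y$. We will make a form vanish in this way along an entire generic hyperplane section of a smooth projective tropical limit.
\end{example}

Lefschetz theorems for smooth tropical varieties were first studied by Adiprasito and Bj\"orner \cite{AB}. They also used the Fano matroid to exhibit difficulties with integer coefficients, but that matroid is not realizable over $\C$. Arnal, Renaudineau, and Shaw \cite{ARS} proved an integral Lefschetz theorem for nonsingular tropical hypersurfaces in tropical toric varieties, under an ampleness hypothesis. For a smooth tropical limit and a generic hyperplane section, Adiprasito and Bj\"orner ask in what range the section map on integral tropical homology gives isomorphisms or surjections \cite[Open Problem 11.2]{AB}. This is the problem that we address.

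\subsection{Statements of Main Results}

We use the maximum convention. Thus $\T = [-\infty, \infty)$, and $\T\bP^N$ is the quotient of $\T^{N+1} \setminus \{(-\infty, \dots, -\infty)\}$ by $\R(1, \dots, 1)$. For $J \subsetneq \{0, \dots, N\}$, write $O_J \subset \bP^N$ for the torus orbit on which exactly the coordinates indexed by $J$ vanish, and write $\R_J \subset \T\bP^N$ for the corresponding stratum. If $\sigma$ is a rational polyhedron in a stratum, $L_\sigma$ denotes its lattice of integral tangent vectors.

\begin{definition}
\label{limit}
Let $k$ be a subfield of $\C$, let $\cX \subset \bP^N$ be a smooth projective variety of dimension $n$ over the field of Puiseux series with coefficients in $k$, and let $X \subset \T\bP^N$ be its extended tropicalization \cite{Payne}. We call $X$ a \emph{smooth tropical limit over $k$} if the following hold for each $J$ and each point $w$ of $X \cap \R_J = \Trop((\cX \cap O_J)_{\mathrm{red}})$.
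\begin{enumerate}[(a)]
\item Near $w$, in a standard affine chart, $X$ is the product $(X \cap \R_J) \times \T^J$.
\item The star of $X \cap \R_J$ at $w$ has all weights equal to $1$, and it is the image of the Bergman fan of a matroid under an embedding onto a saturated sublattice.
\end{enumerate}
\end{definition}

When $\cX$ is defined by convergent series, it is a family of smooth complex projective varieties, and $X$ is the limit of their rescaled amoebas \cite{IKMZ, Jonsson}.

\begin{definition}
\label{generic}
Fix a rational polyhedral structure on $X$. For $a \in \R^{N+1}$, let $H_a$ be the tropical hyperplane on which $\max_j(a_j + y_j)$ is attained at least twice. For nonempty $I \subset \{0, \dots, N\}$, let $X_I \subset X$ be the set on which this maximum is attained exactly at the indices in $I$.
\begin{enumerate}[(a)]
\item The hyperplanes $a_i + y_i = a_j + y_j$ subdivide the cells of $X$. We call $H_a$ \emph{generic} if the combinatorial type of this subdivision does not change under small perturbations of $a$. This holds for all $a$ outside a finite union of affine hyperplanes.
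\item If $H_a$ is generic and the relative interior of a cell $\sigma$ meets $X_I$, then the coordinate projection $L_\sigma \to \Z^I/\Z(1, \dots, 1)$ has finite cokernel. The orders of these cokernels are the \emph{intersection multiplicities} of $X$ and $H_a$.
\end{enumerate}
\end{definition}

Our first theorem answers the question of Adiprasito and Bj\"orner for every $p \geq 1$.

\begin{theorem}
\label{norange}
Let $n \geq 2$ and $m \geq 2$ be integers. There is a smooth tropical limit $X \subset \T\bP^N$ over $\Q$ of dimension $n$, arising from a convergent family of products of elliptic curves, with the following properties.
\begin{enumerate}[(a)]
\item \label{notsurjective} For all $a$ in a nonempty open subset of $\R^{N+1}$, and for all $1 \leq p \leq n$ and $0 \leq q \leq n$, the cokernel of
\[
	i_{p,q}: \HH_{p,q}(X \cap H_a) \to \HH_{p,q}(X)
\]
surjects onto $(\Z/m)^{\binom{n-1}{p-1}\binom{n}{q}}$.
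\item \label{notinjective} Let $0 \leq q \leq n-2$. For all $a$ in a nonempty open subset of $\R^{N+1}$, and for all $1 \leq p \leq n-1-q$, the kernel of $i_{p,q}$ surjects onto $\Z/m$.
\end{enumerate}
\end{theorem}

Since these sets of hyperplanes are open, no genericity assumption on $H_a$ excludes them. Our second theorem restricts the primes at which such a failure can occur. Let $\zeta_\ell$ denote a primitive $\ell$th root of unity.

\begin{theorem}
\label{goodprimes}
Let $X$ be a smooth tropical limit over $k$ of dimension $n \geq 1$, and let $H$ be a generic tropical hyperplane. Let $\ell$ be a prime such that
\begin{enumerate}[(i)]
\item $[k(\zeta_\ell):k] > n$, and
\item $\ell$ divides no intersection multiplicity of $X$ and $H$.
\end{enumerate}
Then $i_{p,q} \otimes \Z_{(\ell)}$ is bijective for $p+q \leq n-2$ and surjective for $p+q = n-1$.
\end{theorem}

\begin{example}
If $k = \Q$, hypothesis (i) says that $\ell > n+1$. Applying Theorem \ref{norange} with $m = \ell$ shows that hypothesis (ii) cannot be dropped for any such prime. If $k$ is finitely generated, both hypotheses hold for all but finitely many primes.
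\end{example}

\begin{remark}
We record what these theorems do not decide. For $p = 0$ the groups are ordinary homology groups, so the question is the topological one studied in \cite{AB}. Theorem \ref{norange} says nothing about that case. Also, the sections in Theorem \ref{norange} are singular, as generic tropical hyperplane sections may be. We do not know whether hypothesis (i) can be dropped from Theorem \ref{goodprimes}, even when all intersection multiplicities are $1$.
\end{remark}

\begin{remark}
Several ingredients have precedents. We use the comparison of non-archimedean and tropical theta functions, developed in \cite{FRSS}. Jell \cite{Jell} produced smooth tropicalizations of Mumford curves by choosing coordinates with prescribed tropical divisors. Lemma \ref{retraction} is an instance of the invariance of tropical homology under modification \cite{JRS}. The use of Galois weights to degenerate spectral sequences goes back to Deligne, and a version with torsion coefficients appears in work of Cirici and Horel \cite{CH}. Comparing the coefficient systems of a hypersurface and its ambient space cell by cell is the method of \cite{ARS}.
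\end{remark}

\section{Preliminaries}

This section fixes our conventions for tropical homology and states the results from non-archimedean geometry that we need.

\subsection{Tropical Homology}

Let $Z \subset \T\bP^N$ be a rational polyhedral complex with the product property of Definition \ref{limit}(a). If $X$ has this property, so does $X \cap H_a$, because the terms $a_j + y_j$ with $j \in J$ are not maximal near $\R_J$. For a cell $\sigma$ of $Z$, set
\[
	F^Z_p(\sigma) = \sum_{\sigma' \supset \sigma} {\textstyle\bigwedge^p} L_{\sigma'},
\]
where $\sigma'$ runs over the cells in the same stratum that have $\sigma$ as a face. Inclusions and coordinate projections give a map from $F_p^Z(\sigma)$ to the group of each face of $\sigma$. The \emph{integral tropical homology} of $Z$ is $\HH_{p,q}(Z) = \HH_q(Z; F_p^Z)$. It is finitely generated, it is independent of the polyhedral structure, and it can be computed with cellular or singular chains \cite{IKMZ, JRS}. For a ring $A$, the groups $\Hom(F^Z_p(\sigma), A)$ are the stalks of a constructible sheaf, whose cohomology is computed by the dual complex.

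The graded group $F_\bullet$ of a product is the tensor product of the graded groups of the factors. Let $\Pi_r \subset \R^r$ be the corner locus of $\max(0, v_1, \dots, v_r)$. It has a facet parallel to each coordinate hyperplane, so at the origin
\begin{equation}
\label{standardhyperplane}
	F^{\Pi_r}_\bullet = {\textstyle\bigwedge^{<r}} \Z^r.
\end{equation}

\subsection{Fibers of Tropicalization}

Let $\K = \overline{k}(\!(t^\R)\!)$ be the field of Hahn series, with $\log|t| = -1$. It is complete and algebraically closed, and its value group is $\R$. Analytifications are Berkovich analytifications over $\K$, and $\tau$ denotes the tropicalization map. For the next statement, see \cite[Sections 3 and 4]{BPR} and \cite[Chapter 3]{MS}.

\begin{proposition}
\label{reduction}
Let $\cZ$ be a reduced equidimensional closed subscheme of a torus over $\K$, and let $w \in \Trop(\cZ)$. Then $\tau^{-1}(w)$ is a reduced affinoid. Its canonical reduction has a finite surjective morphism to the initial degeneration $\init_w \cZ$, and this morphism sends fundamental cycle to fundamental cycle. The weighted tropicalization of $\init_w \cZ$ is the star of $\Trop(\cZ)$ at $w$.
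\end{proposition}

Part (a) of the next statement is due to Katz and Payne \cite[Section 4]{KP}. Part (b) combines the theorem of Orlik and Solomon \cite{OS} with that of Zharkov \cite{Zharkov}.

\begin{proposition}
\label{linear}
Let $V$ be an equidimensional closed subscheme of a torus over $\overline{k}$ whose tropicalization is a Bergman fan $B$, in a saturated sublattice, with all weights $1$.
\begin{enumerate}[(a)]
\item $V$ is generically reduced, and $V_{\mathrm{red}}$ is a hyperplane arrangement complement, linearly embedded in a translate of the corresponding subtorus.
\item Cup products of the classes of characters generate $\HH^p(V, \mu_\ell^{\otimes p})$. Evaluating wedges of characters on $F_p^B(0)$ induces an isomorphism from this group to $\Hom(F_p^B(0), \Z/\ell)$.
\end{enumerate}
\end{proposition}

\subsection{\'Etale Cohomology of Analytic Spaces}

We use the following results of Berkovich \cite{Ber93, Ber94, Ber96}. Part (c) is Poincar\'e dual to Artin vanishing for Stein spaces; see also \cite{Hansen}.

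\begin{theorem}[Berkovich]
\label{berkovich}
Let $\cX \subset \bP^N$ be a smooth projective variety of dimension $n$ over $\K$, and let $\ell$ be a prime.
\begin{enumerate}[(a)]
\item The stalk of $R^p\tau_*(\Z/\ell)$ at $w$ is the \'etale cohomology group $\HH^p(\tau^{-1}(w), \Z/\ell)$.
\item A reduced affinoid with smooth canonical reduction has the same cohomology with coefficients in $\Z/\ell$ as that reduction.
\item If $\cU \subset \cX^\an$ is the intersection of $\cX^\an$ with a product of open discs and open annuli in a standard affine chart, then $\HH^j_c(\cU, \Z/\ell) = 0$ for $j < n$.
\end{enumerate}
\end{theorem}

\section{A Smooth Tropicalization of a Product of Tate Curves}
\label{construction}

Here we build the variety $X$ of Theorem \ref{norange}. Each of its coordinates is a theta function whose tropicalization is affine on most of a fundamental domain. This will let us prescribe hyperplane sections freely while $X$ itself remains smooth.

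\subsection{Choice of Constants}

Fix $n, m \geq 2$. Choose an even integer $d \geq 16\sqrt{n}$ for which the following two sets exist.
\begin{itemize}
\item A set $P \subset (\Z/d)^n$ whose elements have pairwise distinct first coordinates, such that each point of $\R^n/\Z^n$ is within Euclidean distance $1/16$ of $d^{-1}P$.
\item A set $A \subset \Z^n \cap (-d/2, d/2)^n$ whose elements have pairwise distinct nonzero first coordinates, such that the interior of the convex hull of $A$ contains $[-1,1]^n$.
\end{itemize}
Every large even $d$ works. For $P$, round a fixed finite $1/32$-dense set with distinct first coordinates. For $A$, round the vertices of a large simplex in general position.

Set $M = m \cdot d!$ and $\kappa = Md/2$, and define $\iota: \Z^n \to \Z^n$ by
\[
	\iota(\nu) = (\nu_1, M\nu_2, \dots, M\nu_n).
\]

\begin{lemma}
\label{divisible}
Let $\nu, v \in \Z^n$ satisfy $0 < |\nu_1| \leq d$ and $\langle \iota(\nu), v \rangle = 0$. Then $m$ divides $v_1$.
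\end{lemma}

\begin{proof}
The integer $M$ divides $\nu_1 v_1$, and $\nu_1$ divides $d!$. Hence $m \cdot d!/|\nu_1|$ divides $v_1$.
\end{proof}

Put $(d_1, \lambda_1) = (d, M)$ and $(d_i, \lambda_i) = (Md, 1)$ for $i \geq 2$, so that $d_i\lambda_i = 2\kappa$ for all $i$. Set
\[
	\Lambda = \bigoplus_{i=1}^n \lambda_i\Z, \qquad C = \bigoplus_{i=1}^n \Z/d_i, \qquad N = |C| - 1.
\]
We regard each $c \in C$ as a coset in $\Z^n$, and we index the coordinates of $\bP^N$ by $C$. For $u \in \R^n$ and $\nu \in \Z^n$, set
\[
	\|u\|^2 = \sum_i \frac{u_i^2}{\lambda_i^2}, \qquad u(\nu) = \Big(\frac{\lambda_i\nu_i}{d_i}\Big)_i, \qquad Q(\nu) = \sum_i \frac{\lambda_i\nu_i^2}{2d_i},
\]
and let $\dist(u,c) = \min_{\nu \in c}\|u - u(\nu)\|$. Completing the square gives
\begin{equation}
\label{square}
	\langle \nu, u \rangle - Q(\nu) = \kappa\|u\|^2 - \kappa\|u - u(\nu)\|^2.
\end{equation}

\subsection{The Tropical Coordinates}

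Let $\eta_c$, for $c \in C$, and $\delta$ be small positive rational numbers. Given $c \in C$ and $\nu \in \Z^n$, let $r_i \in \{0, \dots, d_i - 1\}$ be the residue of $\nu_i - c_i$, and set
\[
	b_c(\nu) = (1 - \eta_c)\sum_i \frac{\lambda_i}{2d_i}\, r_i(d_i - r_i) \; - \; \delta \cdot |\{i \mid r_i \text{ is odd}\}|^2.
\]
This depends only on the class of $\nu$ in $C$. Define
\[
	f_c(u) = \max_{\nu \in \Z^n}\big(\langle \nu, u \rangle - Q(\nu) - b_c(\nu)\big),
\]
and let $S_c(u)$ be the set of $\nu$ that attain the maximum. By (\ref{square}), the function $f_c(u) - \kappa\|u\|^2$ is $\Lambda$-periodic.

\begin{lemma}
\label{coordinates}
The numbers $\eta_c$ and $\delta$ can be chosen so that the following hold for all $u \in \R^n$ and $c \in C$.
\begin{enumerate}[(a)]
\item \label{positive} The function $b_c$ vanishes on $c$ and is positive elsewhere.
\item \label{affine} If $\nu \in c$ and $|u_i - u(\nu)_i|/\lambda_i \leq \frac{1}{2} - \frac{1}{4Md}$ for all $i$, then $S_c(u) = \{\nu\}$.
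\item \label{bound} $f_c(u) \leq \kappa\|u\|^2 - \kappa\dist(u,c)^2 + \kappa/1000$.
\item \label{unimodular} Pick $\nu_{c'} \in S_{c'}(u)$ for each $c' \in C$. Then the vectors $\nu - \nu_{c'}$, indexed by $c' \in C$ and $\nu \in S_{c'}(u) \setminus \{\nu_{c'}\}$, form part of a basis of $\Z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\delta = 0$. Then $Q + b_c = \sum_i h_{c,i}(\nu_i)$ for functions $h_{c,i}$ of one integer variable. If $j \equiv c_i \pmod{d_i}$ and $0 \leq r < d_i$, then
\begin{equation}
\label{breakpoints}
	h_{c,i}(j+r+1) - h_{c,i}(j+r) = \lambda_i\Big(\frac{j}{d_i} + \frac{1}{2} + \eta_c\,\frac{2r+1-d_i}{2d_i}\Big).
\end{equation}
Call these numbers the $i$th \emph{breakpoints} of $c$. They increase strictly with $j + r$, so $h_{c,i}$ is strictly convex. The integer $x$ that maximizes $xu_i - h_{c,i}(x)$ changes exactly when $u_i$ crosses a breakpoint.

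When $\eta_c = \delta = 0$, each $h_{c,i}$ is affine between consecutive integers congruent to $c_i$. The maximum defining $f_c$ is then attained on $c$, and it equals $\kappa\|u\|^2 - \kappa\dist(u,c)^2$. Since $b_c$ is periodic, (\ref{bound}) holds for all small $\eta_c$ and $\delta$.

As $d_i$ is even, the coefficient of $\eta_c$ in (\ref{breakpoints}) is nonzero. The $i$th breakpoints of $c$ form finitely many classes modulo $\lambda_i$. We can therefore choose small $\eta_c < 1/(4Md)$ such that, for each $i$, distinct elements of $C$ share no $i$th breakpoint. By (\ref{breakpoints}), the region in (\ref{affine}) then lies at positive distance from all breakpoints of $c$. So (\ref{positive}) and (\ref{affine}) hold for all small $\delta$.

It remains to arrange (\ref{unimodular}). The term involving $\delta$ has absolute value at most $\delta n^2$. For small $\delta$, strict convexity implies that the $i$th coordinate takes either one value or two consecutive values on $S_c(u)$. Let $I_c$ be the set of $i$ for which it takes two. If $i \in I_c$, then $u_i$ is within $\delta n^2$ of an $i$th breakpoint of $c$. Hence for $\delta$ small, independently of $u$, the sets $I_c$ are pairwise disjoint. It thus suffices to treat a single $c$ inside $\Z^{I_c}$.

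The set $S_c(u)$ lies in the vertex set of a unit cube parallel to $\R^{I_c}$, and $\sum_i h_{c,i}$ is affine on that vertex set. Label each vertex by the set $E$ of those $i \in I_c$ for which $r_i$ is odd. The function being maximized is then $\delta|E|^2$ plus an affine function of the indicator vector of $E$. If $E$ and $E'$ are incomparable, then
\[
	|E \cup E'|^2 + |E \cap E'|^2 > |E|^2 + |E'|^2,
\]
so they cannot both be maximizers. The maximizers therefore form a chain. The differences of consecutive members are nonzero vectors with entries in $\{0, \pm 1\}$ and with disjoint supports, and such vectors form part of a basis.
\end{proof}

Fix such a choice, and set
\[
	\widetilde{X} = \{(u,y) \in \R^n \times \T^C \mid y_c \leq f_c(u) \text{ for all $c$, with equality if $|S_c(u)| = 1$}\}.
\]
For each $u$, there is some $c_0$ with $\dist(u, c_0) \leq \sqrt{n}/(2d) \leq 1/32$. By Lemma \ref{coordinates}(\ref{affine}) and (\ref{square}), each $(u,y) \in \widetilde{X}$ satisfies
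\begin{equation}
\label{nearest}
	y_{c_0} \geq \kappa\|u\|^2 - \kappa/1024.
\end{equation}
In particular $y$ defines a point $[y] \in \T\bP^N$. Let $X$ be the set of all these points.

\begin{lemma}
\label{charts}
\begin{enumerate}[(a)]
\item The rule $[y] \mapsto u$ defines a map $\pi: X \to \R^n/\Lambda$ that is locally integral affine.
\item The set $X$ satisfies Definition \ref{limit}(a), and the star of $X \cap \R_J$ at any point is a Bergman fan in a saturated sublattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The open sets $V_c = \{y_c > \max_{c'} y_{c'} - \kappa/1000\}$ cover $\T\bP^N$. Suppose that $(u,y) \in \widetilde{X}$ and $[y] \in V_c$. By (\ref{nearest}) and Lemma \ref{coordinates}(\ref{bound}),
\[
	\dist(u,c)^2 < \tfrac{1}{1024} + \tfrac{2}{1000} < \tfrac{1}{256}.
\]
Fix $\nu \in c$. We may translate $u$ by $\Lambda$, without changing $[y]$, so that $\|u - u(\nu)\| < 1/16$. Then $\|u - u(\nu + e_i)\| < 1/8$ for each standard basis vector $e_i$, and Lemma \ref{coordinates}(\ref{affine}) gives
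\begin{equation}
\label{recover}
	u_i = y_{c+e_i} - y_c + Q(\nu + e_i) - Q(\nu).
\end{equation}

(b) Fix $u^0 \in \R^n$, set $\rho_c = |S_c(u^0)| - 1$, and let $C' = \{c \mid \rho_c > 0\}$. Near $u^0$, the coordinates $y_c$ with $c \notin C'$ are integral affine functions of $u$. By Lemma \ref{coordinates}(\ref{unimodular}), there is a system of integral affine coordinates centered at $u^0$, including functions $v_{c,j}$, such that for $c \in C'$ the function $f_c$ differs from $\max(0, v_{c,1}, \dots, v_{c,\rho_c})$ by an integral affine function. Together with (\ref{recover}), this identifies $X$, over a neighborhood of $u^0$ and compatibly with tangent lattices, with an open subset of
\begin{equation}
\label{product}
	\R^{n - \sum \rho_c} \times \prod_{c \in C'} \overline{\Pi}_{\rho_c + 1}.
\end{equation}
Here $\overline{\Pi}_{r+1}$ is the closure of $\Pi_{r+1}$ in $\R^r \times \T$, and the last coordinate of the factor indexed by $c$ is $y_c$ minus an integral affine function of $u$. Near the locus where its last coordinate is $-\infty$, the set $\overline{\Pi}_{r+1}$ equals $\Pi_r \times \T$. The claim follows, since stars and products of Bergman fans are isomorphic to Bergman fans.
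\end{proof}

\subsection{The Algebraic Family}

Let $\cX = \prod_i \bG_m/t^{\lambda_i\Z}$, a product of Tate curves. The series
\[
	\theta_c(z) = \sum_{\nu \in c} t^{Q(\nu)}z^\nu, \qquad c \in C,
\]
are the standard basis of sections of an exterior product of line bundles of degrees $d_1, \dots, d_n$. This bundle is very ample because each $d_i \geq 3$. Set
\[
	s_c = \sum_{c' \in C} t^{b_c(c')}\theta_{c'} = \sum_{\nu \in \Z^n} t^{Q(\nu) + b_c(\nu)}z^\nu.
\]
By Lemma \ref{coordinates}(\ref{positive}), the matrix $(t^{b_c(c')})$ reduces to the identity at $t = 0$. Hence the $s_c$ are also a basis, and they embed $\cX$ in $\bP^N$. The exponents of $t$ are rational with a common denominator, all coefficients are rational, and the series converge for $0 < |t| < 1$. So the embedded variety is defined by convergent Puiseux series over $\Q$, and its complex fibers are products of elliptic curves.

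\begin{proposition}
\label{islimit}
The tropicalization of $\cX \subset \bP^N$ is $X$, and $X$ is a smooth tropical limit over $\Q$.
\end{proposition}

\begin{proof}
For $z \in (\K^\times)^n$, the ultrametric inequality shows that $(\log|z|, (\log|s_c(z)|)_c)$ lies in $\widetilde{X}$. Thus the tropicalization is contained in $X$.

Conversely, let $(u,y) \in \widetilde{X}$, and define $C'$ and $\rho_c$ at $u$ as in the preceding proof. By Lemma \ref{charts}(a), the fiber $\tau^{-1}([y])$ lies in the affinoid $\{\log|z| = u\}$, whose reduction is $\bG_m^n$. For $c \in C'$, let $\phi_c$ be the quotient of $s_c$ by one of its dominant terms. By Lemma \ref{coordinates}(\ref{unimodular}), the reduction of $\phi_c$ is
\[
	1 + \xi_{c,1} + \dots + \xi_{c,\rho_c},
\]
where the $\xi_{c,j}$ are distinct members of one system of monomial coordinates on $\bG_m^n$. Replacing each $\xi_{c,1}$ by $\phi_c$ gives a map of smooth formal schemes whose reduction is an open immersion $\bG_m^n \to \bA^n$. By Hensel's lemma, the map itself is an open immersion.

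In these coordinates, $\tau^{-1}([y])$ is cut out by the conditions $\log|\phi_c| = y_c - f_c(u)$ for $c \in C'$. It is nonempty, because the conditions $1 + \sum_j \xi_{c,j} = 0$ involve disjoint sets of variables and each has solutions in the torus. Its canonical reduction is an open subset of a torus. The coordinates of that torus are the monomial coordinates that were not replaced, together with the rescaled $\phi_c$ for which $y_c$ is finite.

Choose $c$ with $[y] \in V_c$. After rescaling, $s_{c+e_i}/s_c$ and $z_i$ have the same reduction. Likewise each $\phi_{c'}$ with $y_{c'}$ finite reduces to a monomial in $z$ times $s_{c'}/s_c$. Hence the rescaled nonzero ratios $s_{c'}/s_c$ and their inverses generate the coordinate ring of the canonical reduction. By Proposition \ref{reduction}, the initial degeneration at $[y]$ is irreducible and generically reduced. So all weights are $1$ in every stratum, and Lemma \ref{charts}(b) finishes the proof.
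\end{proof}

\section{Failure of Surjectivity and Injectivity}

We keep the notation of Section \ref{construction} and deduce Theorem \ref{norange}. The first step is to compute the homology of $X$.

\begin{lemma}
\label{retraction}
The map $\pi$ induces an isomorphism
\[
	\pi_*: \HH_{p,q}(X) \to \HH_q(\R^n/\Lambda; \Z) \otimes {\textstyle\bigwedge^p}\Z^n.
\]
\end{lemma}

\begin{proof}
Both sides are finitely generated, so it is enough to prove the dual statement in integral cohomology. The map $\pi$ is proper. By proper base change, it is then enough to show that on each fiber of $\pi$, the homology of $F^X_\bullet$ is concentrated in degree $0$ and maps isomorphically to $\bigwedge^\bullet \Z^n$.

By (\ref{product}), a fiber is a product of intervals, and the K\"unneth formula reduces us to the interval $\{0\} \times [-\infty, 0]$ in $\overline{\Pi}_{r+1}$. Let $e$ be the last basis vector of $\Z^{r+1}$. By (\ref{standardhyperplane}), the cellular chain complex of this interval is
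\[
	{\textstyle\bigwedge^{<r}}\Z^r \oplus \big({\textstyle\bigwedge^{<r}}\Z^r \wedge e\big) \longrightarrow {\textstyle\bigwedge^{\leq r}}\Z^{r+1} \oplus {\textstyle\bigwedge^{<r}}\Z^r.
\]
Up to sign, its two components are the inclusion and the projection that kills $e$. Since $\bigwedge^{\leq r}\Z^{r+1} = \bigwedge^\bullet \Z^r \oplus (\bigwedge^{<r}\Z^r \wedge e)$, this map is injective with cokernel $\bigwedge^\bullet \Z^r$.
\end{proof}

\subsection{A Section on Which a Form Vanishes}

The map $\iota$ induces an injection $(\Z/d)^n \to C$. Consider the open set of $a \in \R^C$ such that
\begin{equation}
\label{openset}
	|a_c| < \kappa/1000 \ \text{ for } c \in \iota(P), \qquad a_c < -\kappa \ \text{ for } c \notin \iota(P).
\end{equation}

\begin{lemma}
\label{tangent}
If $a$ satisfies (\ref{openset}), then $\pi$ maps the tangent lattice of each cell of $X \cap H_a$ into $m\Z \oplus \Z^{n-1}$.
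\end{lemma}

\begin{proof}
Let $(u,y) \in \widetilde{X}$. By the choice of $P$, some $c \in \iota(P)$ has $\dist(u,c) \leq 1/16$. Hence, by Lemma \ref{coordinates}(\ref{affine}),
\[
	\max_c (a_c + y_c) \geq \kappa\|u\|^2 - \kappa/256 - \kappa/1000.
\]
By Lemma \ref{coordinates}(\ref{bound}), each $c$ that attains the maximum lies in $\iota(P)$ and satisfies
\[
	\dist(u,c)^2 \leq \tfrac{1}{256} + \tfrac{3}{1000} < \tfrac{1}{64}.
\]
For such $c$, there is $\nu \in \Z^n$ with $\iota(\nu) \in c$ and $\|u - u(\iota(\nu))\| < 1/8$. Near $(u,y)$, the coordinate $y_c$ is then an affine function of $u$ with slope $\iota(\nu)$.

On a cell of $X \cap H_a$, two distinct classes attain the maximum. Let $\nu$ and $\nu'$ be the corresponding vectors. Then $|\nu_1 - \nu'_1| < d/4$. Also $\nu_1 \neq \nu'_1$, because distinct elements of $P$ have distinct first coordinates. The image under $\pi$ of a tangent vector to the cell is orthogonal to $\iota(\nu - \nu')$, so Lemma \ref{divisible} applies.
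\end{proof}

\begin{proof}[Proof of Theorem \ref{norange}(\ref{notsurjective})]
Let $a$ satisfy (\ref{openset}). By Lemma \ref{tangent}, the image of $\pi_* \circ i_{p,q}$ is contained in
\[
	\HH_q(\R^n/\Lambda; \Z) \otimes {\textstyle\bigwedge^p}(m\Z \oplus \Z^{n-1}).
\]
The group $\HH_q(\R^n/\Lambda; \Z)$ is free of rank $\binom{n}{q}$, and the quotient of $\bigwedge^p\Z^n$ by $\bigwedge^p(m\Z \oplus \Z^{n-1})$ is $(\Z/m)^{\binom{n-1}{p-1}}$. Now apply Lemma \ref{retraction} and Proposition \ref{islimit}.
\end{proof}

\subsection{Sections with Extra Cycles}

Fix $0 \leq q \leq n-2$. Set
\[
	\Gamma = \{\nu \in \Z^n \mid -d_i/2 < \nu_i \leq d_i/2 \text{ for all } i\}, \qquad u^0 = \big(\lambda_i/(2d_i)\big)_i,
\]
and use the coordinates $x = u - u^0$. The set $\Gamma$ is a system of representatives for $C$, and $|u^0_i - u(\nu)_i|/\lambda_i \leq \frac{1}{2} - \frac{1}{2Md}$ for $\nu \in \Gamma$. By Lemma \ref{coordinates}(\ref{affine}), there is an open box $B$ around $x = 0$ on which each $f_c$ is affine, with slope the representative of $c$ in $\Gamma$. Shrink $B$ so that $|\langle \nu, x \rangle| < 1/2$ for all $\nu \in \Gamma$ and $x \in B$.

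We identify $\pi^{-1}(B)$ with $B$. There $X \cap H_a$ is the corner locus of
\[
	\max_{\nu \in \Gamma}\big(\alpha_\nu + \langle \nu, x \rangle\big),
\]
where $\alpha_\nu = a_c + f_c(u^0)$ for $\nu \in c$. Choosing $a$ is the same as choosing $\alpha$.

Let $A_0 = \{0, \pm e_2, \dots, \pm e_{q+2}\}$. Both $\iota(A_0)$ and $\iota(A)$ lie in $\Gamma$. Call the terms indexed by $\iota(A_0)$ \emph{inner} and the terms indexed by $\iota(A)$ \emph{outer}. Let $D$ be the subset of $\R e_2 + \dots + \R e_{q+2}$ on which the constant term is the largest inner term.

\begin{lemma}
\label{configuration}
For all $\alpha$ in a nonempty open set, the following hold.
\begin{enumerate}[(a)]
\item On $B$, only inner and outer terms attain the maximum.
\item The set of $x \in \R^n$ at which some inner term is at least as large as every outer term is a compact subset of $B$.
\item The set $D$ is a box of dimension $q+1$ with $0$ in its relative interior, and on $D$ each outer term is strictly smaller than the constant term.
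\end{enumerate}
\end{lemma}

\begin{proof}
These conditions are stable under small perturbations, so we need only one choice of $\alpha$. Fix $R > \max_{\nu \in A}\sum_i|\nu_i|$, and let $\epsilon > 0$ be small. Put $\alpha_0 = 0$. Give the other inner terms the coefficient $-\epsilon$, the outer terms the coefficient $-R\epsilon$, and the remaining terms the coefficient $-1$. Then (a) follows from the choice of $B$. The box $D$ is given by $|Mx_i| \leq \epsilon$, so (c) follows from the choice of $R$.

For some $\beta > 0$, the convex hull of $A$ contains $(1+\beta)[-1,1]^n$. On the set in (b) we therefore have $\beta(|x_1| + M\sum_{i \geq 2}|x_i|) \leq R\epsilon$. This gives (b) for small $\epsilon$.
\end{proof}

Fix $\alpha$ as in Lemma \ref{configuration}, let $Y = X \cap H_a$, and let $1 \leq p \leq n-1-q$. Let $W \subset Y \cap B$ be the set on which at least two inner terms attain the maximum. It is compact. Choose a polyhedral structure on $Y$ in which $W$ is a subcomplex and every cell meeting $W$ lies in $B$. Set
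\[
	\gamma = e_1 \wedge e_{q+3} \wedge \dots \wedge e_{q+p+1}, \qquad \omega = dx_1 \wedge dx_{q+3} \wedge \dots \wedge dx_{q+p+1}.
\]
For $p = 1$ these are $e_1$ and $dx_1$.

\begin{lemma}
\label{chainmap}
Discarding the cells outside $W$ and applying $\omega$ to the remaining coefficients defines a chain map
\[
	\Psi: C_\bullet(Y; F_p^Y) \to C_\bullet(W; \Z/m).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a cell that is not contained in $W$ but has a face in $W$. We must check that $\omega$ vanishes modulo $m$ on $F_p^Y(\sigma)$. Any cell $\sigma' \supset \sigma$ lies in $B$ and is not contained in $W$. So two terms attain the maximum along $\sigma'$, and at least one of them is outer. By the choice of $A$, their slopes are $\iota(\nu)$ and $\iota(\nu')$ with $0 < |\nu_1 - \nu'_1| < d$. By Lemma \ref{divisible}, the form $dx_1$ vanishes modulo $m$ on $L_{\sigma'}$. Hence $\omega$ vanishes modulo $m$ on $\bigwedge^p L_{\sigma'}$.
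\end{proof}

\begin{proof}[Proof of Theorem \ref{norange}(\ref{notinjective})]
By Lemma \ref{configuration}, the box $D$ lies in $B$, its boundary $\partial D$ lies in $W$, and near $\partial D$ the complex $Y$ is the corner locus of the inner terms. That corner locus is invariant under translation by $e_1, e_{q+3}, \dots, e_n$. Hence $\gamma \otimes \partial D$ is a $q$-cycle on $Y$ with coefficients in $F_p^Y$. In $X$ it is the boundary of $\gamma \otimes D$, so its class lies in the kernel of $i_{p,q}$.

Where $x_2 = \dots = x_{q+2} = 0$, the constant term is strictly larger than the other inner terms. So $(x_2, \dots, x_{q+2})$ maps $W$ to $\R^{q+1} \setminus \{0\}$. Consider the composite
\[
	\HH_{p,q}(Y) \xrightarrow{\ \Psi\ } \HH_q(W; \Z/m) \to \HH_q(\R^{q+1} \setminus \{0\}; \Z/m) \to \Z/m,
\]
where the last map is the intersection number with a ray from the origin. Since $\omega(\gamma) = 1$, it sends the class of $\gamma \otimes \partial D$ to $\pm 1$. Its restriction to the kernel of $i_{p,q}$ is therefore surjective.
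\end{proof}

\section{The Lefschetz Range at Good Primes}

This section contains the proof of Theorem \ref{goodprimes}. Let $k$, $X$, $H = H_a$, and $\ell$ be as in its statement, let $\cX$ be as in Definition \ref{limit}, and let $Y = X \cap H$. Write $\cF^p$ and $\cF^p_Y$ for the sheaves on $X$ with stalks $\Hom(F_p^X, \Z/\ell)$ and $\Hom(F_p^Y, \Z/\ell)$, respectively. Hypothesis (i) forces $\ell$ to be odd.

\subsection{Vanishing from Galois Weights}

The group $\Gal(\overline{k}/k)$ acts isometrically on $\K$ through the coefficients of the series. It therefore acts on $\cX^\an$, and it preserves each fiber of $\tau: \cX^\an \to X$.

\begin{lemma}
\label{sheaves}
There is an isomorphism $R^p\tau_*\mu_\ell^{\otimes p} \cong \cF^p$, and $\Gal(\overline{k}/k)$ acts trivially on the left side.
\end{lemma}

\begin{proof}
Let $\cM$ be the sheaf on $X$ whose stalk at a point of $\R_J$ is the character lattice of $O_J$. Its sections are Laurent monomials that are units on the corresponding open subsets of $\cX^\an$. Cup products of Kummer classes, and evaluation on $F_p^X$, give maps
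\[
	R^p\tau_*\mu_\ell^{\otimes p} \longleftarrow {\textstyle\bigwedge^p}\cM \otimes \Z/\ell \longrightarrow \cF^p.
\]
We claim that both are surjective and that they have the same kernel. This proves the lemma, because the Kummer classes of monomials are Galois invariant.

Let $w \in X \cap \R_J$. The scheme $\cZ = (\cX \cap O_J)_{\mathrm{red}}$ has pure dimension $n - |J|$. Indeed, it is cut out set-theoretically by $|J|$ equations in an open subset of $\cX$, and its tropicalization has dimension $n-|J|$. By Propositions \ref{reduction} and \ref{linear}(a), the canonical reduction of $\tau^{-1}(w)$ is finite and birational over the smooth variety $(\init_w\cZ)_{\mathrm{red}}$, so the two are isomorphic. The claim at $w$ now follows from Theorem \ref{berkovich}(a), (b) and Proposition \ref{linear}(b).
\end{proof}

\begin{lemma}
\label{degeneration}
For every open $U \subset X$, the group $\HH^q_c(U, \cF^p)$ is isomorphic to a subquotient of $\HH^{p+q}_c(\tau^{-1}(U), \Z/\ell)$.
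\end{lemma}

\begin{proof}
Since $\tau$ is a proper map of topological spaces, there is a Galois equivariant Leray spectral sequence
\[
	\HH^q_c(U, R^p\tau_*(\Z/\ell)) \Longrightarrow \HH^{p+q}_c(\tau^{-1}(U), \Z/\ell).
\]
By Lemma \ref{sheaves}, the term on the left is isomorphic to $\HH^q_c(U, \cF^p)$. It vanishes unless $0 \leq p \leq n$, and the Galois group acts on it by $\chi^{-p}$, where $\chi$ is the cyclotomic character modulo $\ell$. By hypothesis (i), the characters $1, \chi, \dots, \chi^n$ are distinct. Every differential changes $p$, so every differential is zero.
\end{proof}

\begin{lemma}
\label{slices}
If $|I| = r+1$, then $\HH^q_c(X_I, \cF^p) = 0$ for $p + q < n - r$.
\end{lemma}

\begin{proof}
Fix $i_0 \in I$ and set $v_j = a_j + y_j - a_{i_0} - y_{i_0}$ on the chart where $y_{i_0}$ is finite. For small $\epsilon > 0$, let $U \subset X$ be the open set defined by $|v_j| < \epsilon$ for $j \in I$ and $v_j < 0$ for $j \notin I$. Then $\tau^{-1}(U)$ is the intersection of $\cX^\an$ with a product of open annuli and open discs. By Theorem \ref{berkovich}(c) and Lemma \ref{degeneration}, we have $\HH^q_c(U, \cF^p) = 0$ for $p+q < n$.

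The fibers of $(v_j)_{j \in I \setminus \{i_0\}}: U \to (-\epsilon, \epsilon)^r$ are the sets $X_I$ attached to small perturbations of $a$. Since $H$ is generic, there is a homeomorphism $U \cong X_I \times (-\epsilon, \epsilon)^r$ that respects the cells of $X$. Hence $\HH^q_c(X_I, \cF^p) \cong \HH^{q+r}_c(U, \cF^p)$.
\end{proof}

\subsection{Comparison of Coefficient Sheaves}

Fix $I$ with $|I| = r+1$. Let $E$ be the vector space over $\Z/\ell$ of dimension $r$ spanned by the forms $dy_i - dy_j$ with $i, j \in I$. It maps to $\cF^1|_{X_I}$. On $X_I$, let $\cG^\bullet$ be the quotient of the sheaf of algebras $\cF^\bullet$ by the ideal generated by $E$. Let $\cK^p$ be the kernel of the restriction map $\cF^p \to \cF^p_Y$.

\begin{lemma}
\label{localstructure}
On $X_I$ the following hold.
\begin{enumerate}[(a)]
\item The powers of the ideal generated by $E$ filter $\cF^p$, with successive quotients $\bigwedge^j E \otimes \cG^{p-j}$ for $0 \leq j \leq r$.
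\item The map $\cF^p \to \cF^p_Y$ is surjective, and $\cK^p \cong \cG^{p-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will show that the natural maps from $\bigwedge^j E \otimes \cG^{p-j}$ to the successive quotients are isomorphisms, that restriction is surjective, and that $\cK^\bullet$ is the $r$th power of the ideal. These claims can be checked on stalks.

Let $w \in X_I$ lie in the relative interior of a cell $\sigma \subset \R_J$. Let $L$ be the tangent lattice of $\R_J$, and let $\rho: L \to \Z^I/\Z(1, \dots, 1) \cong \Z^r$ be the projection. Tensor all lattices with $\Z_{(\ell)}$. By hypothesis (ii), $\rho$ is then surjective on $L_\sigma$. Choose $L' \subset L_\sigma$ mapping isomorphically onto $\Z_{(\ell)}^r$. For each cell $\sigma' \supset \sigma$ in $\R_J$, we have
\[
	L_{\sigma'} = L' \oplus (L_{\sigma'} \cap \ker\rho).
\]
So, compatibly with these lattices, the star of $X \cap \R_J$ at $w$ is a product $\R^r \times \Sigma$, and the star of $Y \cap \R_J$ is $\Pi_r \times \Sigma$. By (\ref{standardhyperplane}), the coefficient groups at $w$ are
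\[
	F^X_\bullet = {\textstyle\bigwedge^\bullet}L' \otimes F^\Sigma_\bullet, \qquad F^Y_\bullet = {\textstyle\bigwedge^{<r}}L' \otimes F^\Sigma_\bullet.
\]
Since $\Hom(L', \Z/\ell) = E$, the claims follow by dualizing.
\end{proof}

\begin{lemma}
\label{kernelvanishing}
We have $\HH^q_c(X_I, \cK^p) = 0$ for $p + q < n$.
\end{lemma}

\begin{proof}
By Lemma \ref{localstructure}(b), it suffices to show that $\HH^q_c(X_I, \cG^p) = 0$ for $p + q < n - r$. We argue by induction on $p$. This group lies in an exact sequence
\[
	\HH^q_c(X_I, \cF^p) \to \HH^q_c(X_I, \cG^p) \to \HH^{q+1}_c\big(X_I, \ker(\cF^p \to \cG^p)\big).
\]
The first term vanishes by Lemma \ref{slices}. By Lemma \ref{localstructure}(a), the kernel in the last term is an iterated extension of sheaves $\cG^{p-j}$ with $j \geq 1$. As $(p-j) + (q+1) < n-r$, the last term vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{goodprimes}]
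For each $r$, the union of the sets $X_I$ with $|I| > r$ is closed in the compact space $X$. The sets $X_I$ with $|I| = r+1$ are disjoint and open in that union. Lemma \ref{kernelvanishing} therefore gives $\HH^q(X, \cK^p) = 0$ for $p+q < n$.

Choose a polyhedral structure on $X$ in which $Y$ is a subcomplex, and set
\[
	D_\bullet = \big(C_\bullet(X; F_p^X)/C_\bullet(Y; F_p^Y)\big) \otimes \Z_{(\ell)}.
\]
By the proof of Lemma \ref{localstructure}, this is a complex of finitely generated free $\Z_{(\ell)}$-modules, and $\Hom(D_\bullet, \Z/\ell)$ computes $\HH^\bullet(X, \cK^p)$. The universal coefficient theorem and Nakayama's lemma give $\HH_q(D_\bullet) = 0$ for $p + q \leq n-1$. The long exact homology sequence now shows that $i_{p,q} \otimes \Z_{(\ell)}$ is surjective for $p+q \leq n-1$ and injective for $p+q \leq n-2$.
\end{proof}

\end{document}
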